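\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rind}{\widehat{R}_{\mathrm{ind}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\Large A Short Proof for the Multicolor Induced Size-Ramsey Number\\ of Long Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Rind(H,k)$ be the least number of edges of a graph in which every $k$-edge coloring produces a monochromatic induced copy of $H$. Let $H^\sigma$ be an $n$-vertex subdivision of a graph of maximum degree $D$, in which the edge $e$ has become a path of length $\sigma(e)\geq 8\log_D n$. We give a short proof that, for large $n$, we have $\Rind(H^\sigma,k)=e^{O(k\log k)}D^8\,n$, and that $\Rind(H^\sigma,k)=O(k^{194}D^8)\,n$ if every $\sigma(e)$ is even. This contains a theorem of Javadi, Kohayakawa and Miralaei. One random sampling step reduces the problem to a non-induced embedding problem, which is then solved greedily.
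\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$k$-Ramsey for} a graph $H$ if, however the edges of $G$ are colored with $k$ colors, some copy of $H$ in $G$ is monochromatic. The least number of edges of such a graph is the \emph{size-Ramsey number} $\widehat R(H,k)$, introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. If the monochromatic copy can always be chosen to be an induced subgraph of $G$, then $G$ is \emph{induced $k$-Ramsey for} $H$, and the corresponding minimum is the \emph{induced size-Ramsey number} $\Rind(H,k)$.

Much work has gone into deciding when these numbers are linear in the order of $H$. For $\widehat R$, linearity was proved for paths by Beck~\cite{Beck} and for bounded degree trees by Friedman and Pippenger~\cite{FP}. For $\Rind$, it was proved for cycles by Haxell, Kohayakawa and \L uczak~\cite{HKL}, for bounded degree trees by Gir\~ao and Hurley~\cite{GHurley}, and for graphs of bounded degree and treewidth by Hunter and Sudakov~\cite{HS}. As for the dependence on $k$, Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS} showed that $\Rind(C_n,k)$ is $O(k^{102})n$ for large even $n$ and $e^{O(k\log k)}n$ for large odd $n$. Wang and Wang~\cite{WW} recently lowered the second bound to $e^{O(k)}n$.

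For $\sigma\colon E(H)\to\mathbb N$, we write $H^\sigma$ for the \emph{subdivision} of $H$ in which the edge $e$ becomes a path of length $\sigma(e)$. Pak~\cite{Pak} conjectured that $\widehat R(H^\sigma,k)$ is linear when $H$ has bounded degree and every $\sigma(e)$ is at least a large multiple of $\log|V(H^\sigma)|$. Dragani\'c, Krivelevich and Nenadov~\cite{DKN} proved this using regularity. Javadi, Kohayakawa and Miralaei~\cite{JKM} then proved the induced version, with explicit constants. Our aim is to give a short proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
For all integers $k,D\geq2$ there is $n_0=n_0(k,D)$ with the following property. Let $H$ have maximum degree at most $D$, let $H^\sigma$ have $n\geq n_0$ vertices, and suppose that $\sigma(e)\geq 8\log_D n$ for all $e\in E(H)$.
\begin{itemize}
\item If every $\sigma(e)$ is even, then
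\[
\Rind(H^\sigma,k)=O(k^{194}D^8)\,n.
\]
\item With no assumption on the parities,
\[
\Rind(H^\sigma,k)=e^{O(k\log k)}D^8\,n.
\]
\end{itemize}
\end{theorem}

In~\cite[Theorem~1.2]{JKM}, the first bound is $O(k^{342}\log^9(k)D^9\log D)n$, for even lengths exceeding $8\log_Dn+Ck^7\log^2(kD)$. The second is $e^{O(k\log k)}D^9(\log D)n$, for lengths exceeding $12\log_Dn+e^{Ck\log k}\log^2D$.

As in~\cite{JKM}, we use the host graph of Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS}, a sparse random hypergraph with a small gadget in each hyperedge. The proof in~\cite{JKM} keeps the embedding induced while it grows. Following~\cite{GHurley}, it tracks a set of critical vertices and reserves neighbors for them, using Haxell's hypergraph matching theorem and the Local Lemma, and it rolls the embedding back after each edge of $H$. We replace all of this by two elementary steps.

First, inducedness is settled before the embedding starts. We sample vertices at random and join two sampled vertices if they are linked by two monochromatic gadgets that no other such link disturbs. This gives a graph $G$ of large average degree in which \emph{every} subgraph yields a monochromatic induced subdivision in the host graph. Reductions of this kind go back to K\"uhn and Osthus~\cite{KO}; see~\cite{GHunter} for a recent one in graphs of high girth.

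Second, we embed into $G$ greedily, with no protection against getting stuck. Each vertex of $H$ is represented by a subdivided star. If two stars cannot be connected, we abandon them and take two new ones. A failure wastes few vertices in comparison with the number of unconnectable pairs it exhibits, and this bounds the number of failures. Abandoning stuck pieces is familiar from the embedding of minors in expanders by Krivelevich and Nenadov (see~\cite[Section~8]{Kri}). The ideas of connecting one pair out of many, and of trading the number of pairs for the size of the trees grown from them, come from Montgomery~\cite[Section~3]{Mon}. The subgraph of $G$ in which we work is found by an argument of Mader~\cite{Mader}.

\subsection*{Conventions and notation}
We write $[n]=\{1,\dots,n\}$, and $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. For $A\subseteq V(G)$, the number of edges inside $A$ is $e_G(A)$, and $N_G[A]$ consists of $A$ and all neighbors of its vertices. \emph{Level} $i$ of a rooted tree is the set of vertices at distance $i$ from the root. A \emph{spider} consists of a vertex, its \emph{center}, and a possibly empty set of paths, its \emph{legs}, which start at the center and are otherwise disjoint.

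A \emph{Berge cycle} of length $j\geq2$ in a hypergraph consists of distinct hyperedges $h_1,\dots,h_j$ and distinct vertices $v_1,\dots,v_j$ with $v_i\in h_i\cap h_{i+1}$, indices being taken modulo $j$. The constants implicit in $O(\cdot)$ are absolute, and $o(1)$ refers to $n\to\infty$ with $k$ and $D$ fixed.

\section{Tools}

We quote two results. The first supplies the gadgets, which are the ones used in~\cite{JKM}.

\begin{lemma}[{\cite[Section~3]{BDS}}]\label{lem:gadget}
For every $k\geq2$, some graph on $O(k^6)$ vertices is induced $k$-Ramsey for $C_6$, and some graph on $e^{O(k\log k)}$ vertices is induced $k$-Ramsey for $C_5$.
\end{lemma}

In the second, a vertex of $Y_1\cap Y_2$ counts as a path from $Y_1$ to $Y_2$.

\begin{theorem}[Menger]\label{thm:menger}
For vertex sets $Y_1,Y_2$ in a graph, the largest number of vertex-disjoint paths from $Y_1$ to $Y_2$ equals the least size of a vertex set that meets every path from $Y_1$ to $Y_2$.
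\end{theorem}

\section{Host graph}

We call the two parts of Theorem~\ref{thm:main} the \emph{even case} and the \emph{general case}. Let $\ell=6$ in the even case and $\ell=5$ in the general case. Let $F$ be the graph for $C_\ell$ from Lemma~\ref{lem:gadget}, and let $s=v(F)$. Let $\lambda$ be the power of two with $100D^{8/7}\leq\lambda<200D^{8/7}$, and set
\begin{equation}\label{eq:par}
K=800\lambda,\qquad b=2^{10}k^2s^3K,\qquad \Delta=16b^2s^2,\qquad m=20n,\qquad N=10^6b^5s^7m.
\end{equation}
From now on, $n$ is sufficiently large in terms of $k$ and $D$. The next lemma is a variant of~\cite[Lemma~4.4]{BDS}; we need sparsity at one scale only.

\begin{lemma}\label{lem:hyper}
There is an $s$-uniform hypergraph $\cH$ on $[N]$ with the following properties.
\begin{itemize}
\item[\rm(P1)] $b^2N\leq e(\cH)\leq4b^2N$.
\item[\rm(P2)] Every hyperedge meets at most $\Delta$ hyperedges, itself included.
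\item[\rm(P3)] There is no Berge cycle of length at most $5$.
\item[\rm(P4)] Any $10m$ hyperedges cover more than $(10s-14)m$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $4b^2N$ sequences from $[N]^s$ uniformly and independently. Each of them meets at most $4b^2s^2=\Delta/4$ others in expectation, so it meets $\Delta$ or more others with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$ at most $2b^2N$ sequences do so. Delete these.

The expected number of sequences with a repeated entry is at most $4b^2s^2$. The expected number of Berge cycles of length $j$ is at most $(4b^2N)^j(s^2/N)^j=(4b^2s^2)^j$. These bounds do not depend on $n$. So, with probability $1-o(1)$, deleting at most $b^2N$ further sequences removes all repeated entries and all Berge cycles of length at most $5$. The remaining sequences, viewed as sets, then satisfy (P1)--(P3).

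For (P4), fix $10m$ of the original sequences and expose their $10sm$ entries one at a time. Whatever the earlier entries are, the next one repeats one of them with probability at most $10sm/N$. A violation of (P4) requires at least $14m$ repeats. Hence (P4) fails with probability at most
\begin{align*}
\binom{4b^2N}{10m}\binom{10sm}{14m}\Big(\frac{10sm}{N}\Big)^{14m}
&\leq\Big(\frac{2b^2N}{m}\Big)^{10m}\Big(\frac{20s^2m}{N}\Big)^{14m}
=\Big(\frac{2^{10}\,20^{14}}{10^{24}}\Big)^m=o(1).\qedhere
\end{align*}
\end{proof}

The host graph $\cH(F)$ is obtained by placing a copy of $F$ on every hyperedge of $\cH$. By (P3), two hyperedges share at most one vertex, so all these copies are induced. We shall prove the following.

\begin{theorem}\label{thm:host}
In both cases of Theorem~\ref{thm:main}, the graph $\cH(F)$ is induced $k$-Ramsey for $H^\sigma$.
\end{theorem}

By (P1) and~\eqref{eq:par}, the number of edges of $\cH(F)$ is at most
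\[
4b^2Ns^2=O(b^7s^9)\,n=O(k^{14}s^{30}D^8)\,n.
\]
Since $s=O(k^6)$ in the even case and $s=e^{O(k\log k)}$ in the general case, Theorem~\ref{thm:host} implies Theorem~\ref{thm:main}.

\section{Auxiliary graphs $G$ and $G'$}

Fix a $k$-edge coloring of $\cH(F)$. In each hyperedge, choose a monochromatic induced $C_\ell$ and two vertices at distance two on it, the \emph{poles} of the hyperedge. The poles split the cycle into two \emph{arcs}, of lengths $2$ and $\ell-2$, and both arcs are induced paths. Some color, say red, is the color of at least $b^2N/k$ of the chosen cycles. We call their hyperedges red.

A \emph{link} is a set $P=\{h,h'\}$ of two red hyperedges with a common pole. The two remaining poles are its \emph{ends}, and we write $V(P)=h\cup h'$. Thus $|V(P)|=2s-1$, and each of $h,h'$ contains exactly one end. On average, a vertex is a pole of at least $2b^2/k$ red hyperedges. By convexity, the number of links is at least
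\begin{equation}\label{eq:links}
N\binom{2b^2/k}{2}\geq\frac{b^4N}{k^2}.
\end{equation}
We now select many links that do not interfere with one another.

\begin{lemma}\label{lem:links}
There is a family $\cL$ of links with the following properties.
\begin{itemize}
\item[\rm(L1)] For distinct $P,Q\in\cL$, the set $V(P)\cap V(Q)$ is empty or consists of one common end.
\item[\rm(L2)] Every hyperedge with at least two vertices in $\bigcup_{P\in\cL}V(P)$ belongs to a link in $\cL$.
\item[\rm(L3)] $|\cL|\geq K|S_0|+5m$, where $S_0$ is the set of all ends of links in $\cL$.
\end{itemize}
\end{lemma}

\begin{proof}
We use (P3) in the following form.
\begin{itemize}
\item[$(*)$] Two connected subhypergraphs of $\cH$ with no common hyperedge, and with at most five hyperedges in total, share at most one vertex.
\end{itemize}
Indeed, two common vertices would be joined by a path in each subhypergraph, and the union of these paths would contain a Berge cycle of length at most $5$.

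Say that distinct links $P$ and $Q$ \emph{clash} if either
\begin{itemize}
\item[(i)] they have a common hyperedge, or
\item[(ii)] they have no common end, but some hyperedge meets both $V(P)$ and $V(Q)$.
\end{itemize}
We first check that a family with no clashes satisfies (L1) and (L2). Let $P\neq Q$ be members such that some hyperedge meets both $V(P)$ and $V(Q)$; this holds in particular if $V(P)\cap V(Q)\neq\emptyset$. Then $P$ and $Q$ have a common end and no common hyperedge. By $(*)$, they have no other common vertex, which gives (L1). Moreover, $P\cup Q$ is connected, so by $(*)$ no fifth hyperedge has two vertices in $V(P)\cup V(Q)$. Likewise, for any single link $P$, no third hyperedge has two vertices in $V(P)$. This gives (L2).

Let $S$ contain each vertex independently with probability
\[
p=\frac1{4\Delta^{3/2}}=\frac1{256b^3s^3}.
\]
Call a link \emph{active} if both its ends lie in $S$. Let $\cL$ be the family of active links that clash with no active link.

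Condition on a given link $P$ being active. By (P2), at most $2\Delta$ links clash with $P$ as in~(i). By $(*)$, each of them has an end outside $V(P)$, so it is active with probability at most $p$. By (P2) again, at most $2\Delta\cdot\Delta\cdot\Delta$ links clash with $P$ as in~(ii), and each of them is active with probability $p^2$. Since $2\Delta p+2\Delta^3p^2\leq1/2$, we have $P\in\cL$ with conditional probability at least $1/2$. So, by~\eqref{eq:links},
\[
\mathbb E\big(|\cL|-K|S|\big)\geq\frac{p^2b^4N}{2k^2}-KpN=KpN\geq5m.
\]
As $S_0\subseteq S$, some outcome satisfies (L3).
\end{proof}

Let $G$ be the graph on $S_0$ in which the two ends of each link in $\cL$ are joined by an edge. By (L1), different links give different edges. The next lemma frees us from colors, inducedness and exact lengths. The adjustment of lengths by a choice of arcs is taken from~\cite{BDS}.

\begin{lemma}\label{lem:lift}
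Suppose that $G$ contains a copy of $H^{\sigma'}$, not necessarily induced, where $4\sigma'(e)\leq\sigma(e)\leq6\sigma'(e)$ for all $e\in E(H)$. Then $\cH(F)$ contains a red induced copy of $H^\sigma$.
\end{lemma}

\begin{proof}
The path representing $e$ corresponds to $\sigma'(e)$ links, and hence to $2\sigma'(e)$ hyperedges. Choose the long arc in $(\sigma(e)-4\sigma'(e))/(\ell-4)$ of these hyperedges and the short arc in the others. In both cases, this number is an integer between $0$ and $2\sigma'(e)$. By (L1), the chosen arcs, together with the vertices of the given copy, form a red copy $Z$ of $H^\sigma$.

Let $xy$ be an edge of $\cH(F)$ with $x,y\in V(Z)$, and let $h$ be the hyperedge containing it. By (L2), $h$ belongs to some $P\in\cL$. If $P$ was not used, then by (L1) the only vertex of $h$ that can lie in $Z$ is the end of $P$ in $h$, a contradiction. So $P$ was used, and by (L1) the vertices of $Z$ in $h$ are exactly those of the arc chosen in $h$. This arc is an induced path, so $xy\in E(Z)$.
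\end{proof}

Next we pass to a well connected subgraph of $G$, following Mader's proof~\cite{Mader} that large average degree forces a highly connected subgraph.

\begin{lemma}\label{lem:mader}
The graph $G$ has a subgraph $G'$ with the following properties.
\begin{itemize}
\item[\rm(Q1)] $20n<v(G')\leq N$.
\item[\rm(Q2)] Every $A\subseteq V(G')$ with $|A|\geq n/(4\lambda)$ satisfies $|N_{G'}[A]|>20n$.
\item[\rm(Q3)] Any two subsets of $V(G')$ of size at least $20n$ are joined by more than $10n$ vertex-disjoint paths in $G'$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $m=20n$. We first note that
\begin{equation}\label{eq:sparse}
e_G(U)<5m\qquad\text{whenever }|U|\leq m.
\end{equation}
Otherwise, $5m$ links in $\cL$ have both ends in $U$. Their $10m$ hyperedges are distinct by (L1) and cover at most $m+5m(2s-3)=(10s-14)m$ vertices, contrary to (P4).

By (L3) and~\eqref{eq:sparse}, we have $v(G)>m$ and $e(G)\geq Kv(G)$. So there is a minimal set $U\subseteq V(G)$ with
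\[
|U|\geq m\qquad\text{and}\qquad e_G(U)\geq K(|U|-m/2).
\]
Let $G'=G[U]$. As $Km/2\geq5m$, inequality~\eqref{eq:sparse} shows that $|U|>m$, which gives (Q1). By minimality, every vertex of $G'$ then has degree greater than $K$. So if $|A|\geq n/(4\lambda)$, then $N_{G'}[A]$ spans at least $K|A|/2\geq100n=5m$ edges, and (Q2) follows from~\eqref{eq:sparse}.

Suppose that (Q3) fails for $Y_1$ and $Y_2$. By Theorem~\ref{thm:menger}, some set $X\subseteq U$ of at most $m/2$ vertices meets all paths from $Y_1$ to $Y_2$ in $G'$. Let $U_1$ consist of $X$ and the components of $G'-X$ that meet $Y_1$, and let $U_2=X\cup(U\setminus U_1)$. Then $Y_i\subseteq U_i$, so $|U_i|\geq m$ for $i=1,2$. Since $|U_1\cap U_2|=|X|<m$, both are proper subsets of $U$. Every edge of $G'$ lies inside $U_1$ or $U_2$, so minimality gives
\[
e_G(U)\leq e_G(U_1)+e_G(U_2)<K(|U|+|X|-m)\leq K(|U|-m/2),
\]
a contradiction.
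\end{proof}

\section{Growing trees}

From here on we work in $G'$ and use only (Q1)--(Q3). Let $z$ be the largest power of two with $\lambda z\leq n$, so that (Q2) applies to all sets of size at least $z/2$. Set
\[
r=\lceil\log_\lambda z\rceil\qquad\text{and}\qquad B=N/n.
\]
Note that $B$ is an integer that does not depend on $n$.

A particular vertex may be surrounded by vertices that are already in use. The following lemma shows that, given many candidates, we can grow large trees from one of them.

\begin{lemma}\label{lem:grow}
Let $q\geq1$ be an integer and let $1=a_0<a_1<\dots<a_d=z$ be powers of two with $qa_{i+1}\leq2\lambda a_i$ for all $i<d$. Let $W\subseteq V(G')$ with $|W|\leq8n$. Suppose that we are given $z$ tuples in $W^q$, no two of which share a vertex (one tuple may repeat a vertex). Then, for one of these tuples $(v_1,\dots,v_q)$, there are trees $T_1,\dots,T_q$ in $G'$ such that
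\begin{itemize}
\item $T_j$ is rooted at $v_j$, and its levels have sizes $a_0,\dots,a_d$;
\item the sets $V(T_j)\setminus\{v_j\}$ are disjoint from each other and from $W$.
\end{itemize}
\end{lemma}

\begin{proof}
We show by induction on $i$ that some $z/a_i$ of the tuples carry such trees with levels of sizes $a_0,\dots,a_i$, where the non-root vertices of all these trees are distinct and lie outside $W$. The case $i=0$ is trivial, and the case $i=d$ is the lemma.

Suppose that this holds for some $i<d$. Each tree has fewer than $2a_i$ vertices, so together they have at most $2qz$. To \emph{extend} a tuple is to add to each of its $q$ trees a new level of $a_{i+1}$ vertices, chosen outside $W$ and all present trees. Extend tuples one after another, each at most once, and stop when $z/a_{i+1}$ have been extended. If we reach this point, we forget the other tuples and their trees, and the induction step is complete.

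Suppose instead that we get stuck earlier. Let $X$ consist of $W$ and the vertices of all present trees. The new levels have at most $qz$ vertices in total, and $q\leq\lambda$ because $a_{i+1}\geq2a_i$. Hence $|X|\leq8n+3qz\leq11n$. Every unextended tuple has a tree whose level $i$ has fewer than $qa_{i+1}\leq2\lambda a_i$ neighbors outside $X$, for otherwise the tuple could be extended greedily. Choose one such level for each unextended tuple, and let $A\subseteq X$ be their union. These levels are disjoint, and their number is between $z/(2a_i)$ and $z/a_i$. Therefore
\[
|A|\geq z/2\qquad\text{and}\qquad|N_{G'}[A]|\leq|X|+2\lambda z\leq13n,
\]
contrary to (Q2).
\end{proof}

For distinct $x,y\in W$, a \emph{$W$-connector} is a path in $G'$ from $x$ to $y$ that has no inner vertex in $W$ and has length between $2r$ and $2r+B+1$. If there is none, we say that $W$ \emph{blocks} the pair $\{x,y\}$. A pair blocked by $W$ is blocked by every superset of $W$.

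\begin{corollary}\label{cor:tools}
Let $W\subseteq V(G')$ with $|W|\leq7n$.
\begin{itemize}
\item[\rm(a)] The graph $G'-W$ contains a spider with $D$ legs of length $\log_2z$.
\item[\rm(b)] The set $W$ does not block $z$ pairwise disjoint pairs.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By (Q1), we can choose $z$ vertices outside $W$. Add them to $W$, form the $D$-tuple $(v,\dots,v)$ for each of them, and apply Lemma~\ref{lem:grow} with $q=D$ and $a_i=2^i$. In each of the resulting trees, take a path from the root to the last level.

(b) Given $z$ disjoint pairs in $W$, apply Lemma~\ref{lem:grow} with $q=2$, $d=r$ and $a_i=\min\{\lambda^i,z\}$. We obtain trees $T_1,T_2$ rooted at the two vertices of some pair. Their last levels $A_1,A_2$ have size $z$. By (Q2) and (Q3), more than $10n$ vertex-disjoint paths join $N_{G'}[A_1]$ to $N_{G'}[A_2]$. The set $W\cup V(T_1)\cup V(T_2)$ has at most $7n+4z\leq8n$ vertices, so at least $n$ of these paths avoid it. One of those has at most $N/n=B$ vertices. As it avoids $A_1\cup A_2$, it starts at a neighbor of $A_1$ and finishes at a neighbor of $A_2$. Continuing it through $T_1$ and $T_2$ to the roots adds $2r+2$ edges and gives a $W$-connector.
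\end{proof}

\section{Proof of Theorem~\ref{thm:host}}

\subsection{Choosing the lengths}

Set $t=\lceil r/4\rceil$ and $L=2r+t+B+2$. Then $L=(9+o(1))t=(9/4+o(1))\log_\lambda n$. By the choice of $\lambda$, we have $\log_\lambda n\leq\frac78\log_Dn$ and $\log_\lambda n\leq\frac16\log_2n$. So, for large $n$,
\begin{equation}\label{eq:L}
4(B+1)\leq L\leq10t,\qquad 2L\leq\log_2z,\qquad L\leq2\log_Dn.
\end{equation}
In particular, $L\geq8$.

Let $\tau(e)=\lfloor\sigma(e)/4\rfloor$, so that $\tau(e)\geq L$ for all $e\in E(H)$. Cut each subdivided edge of $H^\tau$ into paths of length at least $L$ and less than $2L$. This expresses $H^\tau$ as $J^\rho$, where $J$ has maximum degree at most $D$ and $L\leq\rho(f)<2L$ for all $f\in E(J)$. Counting vertices gives
\begin{equation}\label{eq:J}
v(J)+(L-1)e(J)\leq n.
\end{equation}
We shall find a copy of $J^{\rho'}$ in $G'$ for some $\rho'$ with
\begin{equation}\label{eq:goal}
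\rho(f)-B-1\leq\rho'(f)\leq\rho(f)\qquad\text{for all }f\in E(J).
\end{equation}
By~\eqref{eq:L}, this is a copy of $H^{\sigma'}$ with $\frac34\tau(e)\leq\sigma'(e)\leq\tau(e)$ for all $e\in E(H)$. Then
\[
4\sigma'(e)\leq\sigma(e)\leq4\tau(e)+3\leq\tfrac92\tau(e)\leq6\sigma'(e),
\]
and Lemma~\ref{lem:lift} gives the theorem.

\subsection{The embedding procedure}

We maintain the set $W$ of all vertices that have ever been used. It is empty at first, and no vertex ever leaves it. To \emph{place} a vertex $v\in V(J)$ is to choose a spider in $G'-W$ with one leg of length $2L$ for each edge of $J$ at $v$, and to add its vertices to $W$. By Corollary~\ref{cor:tools}(a) and~\eqref{eq:L}, this is possible whenever $|W|\leq7n$.

We begin by placing all vertices of $J$. Then, as long as some edge $f=uv$ of $J$ has no connector assigned to it, we do the following. Let $x_0x_1\dots x_{2L}$ and $y_0y_1\dots y_{2L}$ be the legs for $f$ in the current spiders of $u$ and $v$, where $x_0$ and $y_0$ are the centers. Let $j=\rho(f)-2r-B-1$, so that $t<j<2L$, and consider the $t$ disjoint pairs
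\[
\{x_i,y_{j-i}\},\qquad i\in[t].
\]
\begin{itemize}
\item \emph{Success.} If one of these pairs has a $W$-connector, assign it to $f$ and add its vertices to $W$.
\item \emph{Failure.} Otherwise, abandon the spiders of $u$ and $v$ and the connectors assigned to the edges at $u$ or $v$. Then place $u$ and $v$ again.
\end{itemize}

Suppose that every edge eventually has a connector. For each $f$, join the two centers by following the first leg to $x_i$, then the connector, and then the second leg back from $y_{j-i}$. This path has length between $j+2r$ and $j+2r+B+1$, as~\eqref{eq:goal} requires. Every spider, and the interior of every connector, avoided all vertices used before it, and each leg serves only one edge. So these paths, together with the centers, form the required copy of $J^{\rho'}$.

\subsection{Counting the failures}

It remains to show that the procedure can be carried out and that it stops. The initial spiders have $v(J)+4Le(J)$ vertices in total, and a connector has at most $L$ inner vertices. A failure creates two spiders with at most $1+2DL$ vertices each, and it causes at most $2D$ connectors to be rebuilt. So, by~\eqref{eq:J}, as long as at most $g$ failures have been acted upon, we have
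\[
|W|\leq v(J)+5Le(J)+g(2+6DL)\leq6n+7DLg.
\]
If $gt<z$, then $7DLg\leq70Dz\leq\lambda z\leq n$. Hence $|W|\leq7n$, and all placements up to this point are possible.

We claim that the number $g$ of failures always satisfies $gt<z$. This is true for $g=0$. Suppose that it is true for $g$ and that another failure occurs. At this moment, before we act on it, we have $|W|\leq7n$. Each of the $g+1$ failures has exhibited $t$ disjoint blocked pairs, and these are still blocked because $W$ only grows. Pairs from different failures are disjoint, since both spiders involved in a failure are abandoned. So $W$ blocks $(g+1)t$ pairwise disjoint pairs, and Corollary~\ref{cor:tools}(b) gives $(g+1)t<z$. This proves the claim.

Thus every placement is possible and the number of failures is bounded. There are never more than $e(J)$ successes in a row, so the procedure stops, with a connector assigned to every edge. This proves Theorem~\ref{thm:host}, and with it Theorem~\ref{thm:main}.\qed

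\section{Concluding remark}

The color red and the graph $G'$ were chosen without reference to $H$ or $\sigma$. So the proof also gives the universality observed in~\cite{JKM}: in every $k$-edge coloring of $\cH(F)$, a single color contains induced copies of all the $n$-vertex graphs $H^\sigma$ covered by the relevant case of Theorem~\ref{thm:main}. We have not tried to optimize the exponents, and we have not considered the separate estimates for the non-induced number $\widehat R(H^\sigma,k)$ given in~\cite{JKM}.

\end{document}
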